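# Everywhere consistent posteriors for discrete probability distributions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine which functionals of a discrete distribution can be learned by Bayes' rule. Let $\Theta$ be an arbitrary set of probability mass functions on $\mathbb N\setminus\{0\}$, and let $\psi$ map $\Theta$ into a separable metric space. We prove that some prior on $\Theta$ has an almost surely consistent posterior for $\psi$ at *every* point of $\Theta$ if and only if $\psi$ has a consistent estimator, that is, if and only if $\psi$ is of Baire class one. Such priors are then dense in variation distance. No support, entropy, compactness or uniformity condition is needed. We also prove that, in any dominated model, for any metric and any estimator, some posterior concentrates at each point at the rate given by the risk of the estimator at that point.

The priors are least favorable for the problem of predicting the errors of a frequentist procedure. The consistency proof uses the first-order conditions of this variational problem as statistical tests.

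## Contents

1. Introduction
2. Notation and background
3. Main results
4. Proof of the consistency theorem
5. Proof of the concentration theorem

Appendix A: A variational principle

Appendix B: Bounds for block statistics

## 1. Introduction

Doob's theorem (Doob, 1949) states that, in an identifiable model, the posterior distribution is consistent outside a set of prior probability zero. This is not enough for a frequentist, since the sampling distribution may belong to the exceptional set. Freedman (1963, 1965) showed that the danger is real already for independent observations from a countable alphabet. Priors with full support may be inconsistent, and the pairs of a prior and a sampling distribution for which consistency holds form a meager set.

The positive theory that followed provides sufficient conditions. Schwartz (1965) combines tests with a Kullback-Leibler support condition, and Ghosal et al. (2000) turn these ingredients into rates in Hellinger distance. On the infinite simplex, no prior meets the support condition at every point (Remark 3.3). Tail-free priors are consistent everywhere (Freedman, 1963; Fabius, 1964), but this result does not cover arbitrary submodels or discontinuous functionals. A basic question remains. Is inconsistency a defect of particular priors, or are there problems that an estimator solves and no prior does?

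Boucheron and Gassiat (2009) meet two forms of this question. In order to estimate entropies on an infinite alphabet, they truncate the model and let the prior change with the sample size. They also ask how far concentration in Hellinger distance can be strengthened to other distances, and leave the general case open.

This paper settles the existence of consistent priors for discrete distributions. Whenever a functional has a consistent estimator, one fixed prior is consistent for it at every point. Moreover, an arbitrarily small modification of any given prior has this property. The model may be any set of distributions, and the estimator may converge arbitrarily slowly. A second theorem, valid in all dominated models, shows that the choice of distance is no obstacle to posterior concentration, provided that the prior is chosen suitably.

These are existence results, and the priors are not explicit. We prove the full equivalence for countable alphabets only. On other sample spaces, our fixed priors require a rate of estimation that is common to all parameter values.

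Section 2 introduces the notation and a variational lemma. Section 3 states the results, gives examples and discusses earlier work. The consistency theorem is proved in Section 4 and the concentration theorem in Section 5.

## 2. Notation and background

Let $\mathbb N_*=\mathbb N\setminus\{0\}$, and let $\Theta$ be a non-empty set of probability mass functions (p.m.f.) over $\mathbb N_*$. For $x\in\mathbb N_*^n$, write $\theta^n(x)=\prod_{i\le n}\theta(x_i)$. For a function $s$ on $\mathbb N_*^n$, write $\theta^n s=\sum_x\theta^n(x)s(x)$. Under $\mathbb P_\theta$, the observations $X_1,X_2,\dots$ are independent with p.m.f. $\theta$. The empirical p.m.f. of $X_{1:n}$ is $\hat\theta_n$.

The symbols $\|\cdot\|$ and $|\cdot|_1$ denote the $\ell^2$ and $\ell^1$ norms. The set $\Theta$ carries the topology of $\|\cdot\|$. By Scheffé's lemma, $\theta\to\theta_0$ implies $|\theta^n-\theta_0^n|_1\to0$ for each $n$. As $\mathbb E_\theta\|\hat\theta_n-\theta\|\le n^{-1/2}$, the bounded differences inequality gives

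$$\mathbb P_\theta\{\|\hat\theta_n-\theta\|>2n^{-1/4}\}\le e^{-\sqrt n}.\tag{2.1}$$

A prior $W$ is a Borel probability on $\Theta$. It is *discrete* if it is carried by a countable set. The posterior $W(\cdot\mid X_{1:n})$ is defined by Bayes' formula when the marginal probability of $X_{1:n}$ is positive.

Let $\psi$ map $\Theta$ into a separable metric space with distance $d$. The posterior is *consistent for $\psi$ at $\theta_0$* if, $\mathbb P_{\theta_0}$-almost surely, it is defined for all $n$ and

$$W\big(d(\psi(\theta),\psi(\theta_0))>\epsilon\mid X_{1:n}\big)\to0\qquad\text{for all }\epsilon>0.$$

The map $\psi$ is of *Baire class one* if the inverse image of each open set is a countable union of closed subsets of $\Theta$. This class contains the continuous maps and the lower semicontinuous maps into $[0,\infty]$. It is stable under countable products.

Both proofs use the function $g(a,b)=ab/(a+b)$ on $[0,\infty)^2$, with $g(0,0)=0$. It is non-decreasing and $1$-Lipschitz in each variable, and $0\le g(a,b)\le b$. If $\beta=b/(a+b)$, then

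$$\partial_a g=\beta^2,\qquad\partial_b g=(1-\beta)^2.\tag{2.2}$$

They also use the following substitute for compactness, proved in Appendix A. For any set $I$, let $\ell^1_+(I)$ be the cone of non-negative summable families indexed by $I$.

**Lemma 2.3.** (VARIATIONAL PRINCIPLE) *Let $\Psi:\ell^1_+(I)\to\mathbb R$ be continuous, with $\Psi(z)\le C-2|z|_1$ for some constant $C$. There exists $\xi:I\to[0,1]$ such that $\{\xi\ge\epsilon\}$ is finite for every $\epsilon>0$ and $z\mapsto\Psi(z)+\sum_i\xi_iz_i$ attains its maximum.*

## 3. Main results

### 3.1. Posterior consistency

**Theorem 3.1.** (EVERYWHERE CONSISTENCY) *Let $\Theta$ be any non-empty set of p.m.f. over $\mathbb N_*$, and let $\psi$ map $\Theta$ into a separable metric space. The following statements are equivalent.*

*(i) Some sequence of estimators converges to $\psi(\theta_0)$ in $\mathbb P_{\theta_0}$-probability for every $\theta_0\in\Theta$.*

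*(ii) The map $\psi$ is of Baire class one.*

*(iii) There is a discrete prior on $\Theta$ whose posterior is consistent for $\psi$ at every $\theta_0\in\Theta$.*

*When they hold, every prior on $\Theta$ is a limit in variation distance of priors whose posterior is consistent for $\psi$ at every point of $\Theta$.*

The theorem will be deduced from the case of one semicontinuous functional.

**Proposition 3.2.** *Let $h:\Theta\to[0,1]$ be lower semicontinuous, let $W_0$ be a prior, and let $0<\eta<1$. There is a prior $W$, discrete if $W_0$ is, such that $\sup_B|W(B)-W_0(B)|\le\eta$ and the following holds. For every $\theta_0\in\Theta$ and $\epsilon>0$, $\mathbb P_{\theta_0}$-almost surely, the posterior is defined for all $n$ and*

$$W\big(\|\theta-\theta_0\|\le5n^{-1/4},\ h(\theta)\le h(\theta_0)+\epsilon\mid X_{1:n}\big)\to1.$$

**Remark 3.3.** Schwartz's condition cannot yield such a result. Let $W$ be any prior on the set of all p.m.f. Choose distinct integers $x_l$ with $W\{\theta(x_l)>e^{-4^l}\}\le2^{-l}$, and let $\theta_0(x_l)=2^{-l}$ for $l\ge1$. By the Borel-Cantelli lemma, the Kullback-Leibler divergence from $\theta_0$ to $\theta$ is infinite for $W$-almost every $\theta$.

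*Roadmap of the proof of Proposition 3.2.* The prior is obtained by buying atoms. For each precision $1/k$ and each sample size $n$, atoms are bought in order to outweigh those parameter values that the data mislead. The total purchase maximizes a potential minus a price. At the maximum no further atom is worth buying, and this bounds the posterior error at every $\theta_0$.

The difficulty is that there are infinitely many precisions. An atom bought for one precision may lie very close to points where $h$ is slightly smaller. It may then spoil the finer precisions for an uncontrolled length of time.

To prevent this, the price of an atom increases with $h$. At the maximum, every atom bought has a marginal value close to its price, while no eligible point has a marginal value much above its price. The marginal value is the expectation of a bounded statistic. This statistic therefore separates the atoms bought for sample size $m$ from the eligible points where $h$ is smaller, and $m^{20}$ observations suffice for the test. Until then, these atoms are outweighed by atoms bought for finer precisions, which are cheaper. The tests depend on the prior, and a stability estimate shows that this feedback is small.

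### 3.2. Posterior concentration

In this subsection $\Theta$ is an arbitrary set, and the observations need be neither discrete nor independent. All priors are discrete, so that $\Theta$ needs no measurable structure.

Let $J$ be countable. For each $j\in J$, an observation $X^{(j)}$ has density $p_{j,\theta}$ with respect to a $\sigma$-finite measure $\lambda_j$. Let $C_j(x)\subseteq\Theta$ be a confidence set, meaning that $\{x:\theta\in C_j(x)\}$ is measurable for each $\theta$. Let $w_j>0$.

**Theorem 3.4.** (CONFIDENCE SETS ARE CREDIBLE) *Assume that*

$$c(\theta)=\sum_j w_j\,\mathbb P_\theta\{\theta\notin C_j(X^{(j)})\}<\infty\qquad\text{for all }\theta\in\Theta.$$

*For every $A>0$, there is a discrete prior $W$ such that, for every $\theta_0\in\Theta$, all the posteriors are $\mathbb P_{\theta_0}$-almost surely defined and*

$$\sum_j w_j\,\mathbb E_{\theta_0}\Big[W\big(\theta\notin C_j(X^{(j)})\mid X^{(j)}\big)^2\Big]\le4c(\theta_0)+A.$$

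The first corollary concerns a single experiment, so the prior may depend on the sample size. Below, $d$ is a pseudo-metric on a space containing $\Theta$.

**Corollary 3.5.** (CONCENTRATION AT THE RISK OF AN ESTIMATOR) *In a dominated model, let $\ell(x,\theta)\in[0,\infty]$ be measurable in $x$, with $\rho(\theta)=\mathbb E_\theta\ell(X,\theta)<\infty$ for all $\theta$. For every $\eta>0$ there is a prior $W$ such that, for all $\theta_0\in\Theta$ and $M\ge1$,*

$$\mathbb E_{\theta_0}W\big(\ell(X,\theta)>M(\rho(\theta_0)+\eta)\mid X\big)\le4/\sqrt M.$$

*If $\ell(x,\theta)=d(T(x),\theta)$ for an estimator $T$, then also*

$$\mathbb E_{\theta_0}W\big(d(\theta,\theta_0)>2M(\rho(\theta_0)+\eta)\mid X\big)\le5/\sqrt M.$$

The radius depends on the risk at $\theta_0$ itself. Any adaptive risk bound satisfied by an estimator, in any metric, is therefore a concentration rate for some sequence of priors. The second corollary uses one prior for all sample sizes.

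**Corollary 3.6.** (A SINGLE PRIOR) *Consider independent, identically distributed observations from a dominated model, estimators $T_n$, and radii $\epsilon_n$.*

*(a) If $\sum_n\mathbb P_\theta\{d(T_n,\theta)>\epsilon_n\}<\infty$ for every $\theta$, then some prior satisfies $W(d(\theta,\theta_0)>2\epsilon_n\mid X_{1:n})\to0$ almost surely, for every $\theta_0$.*

*(b) Suppose only that, for every $\theta$, $\mathbb P_\theta\{d(T_n,\theta)>\epsilon_n\}\le1/4$ for all large $n$. Then the same conclusion holds with radius $2\epsilon_{m(n)}$, where $m(n)=\lfloor n/\lceil16\log n\rceil\rfloor$.*

**Remark 3.7.** Corollary 3.5 cannot hold in general with a prior independent of $n$. Let $\Theta$ consist of the Bernoulli laws with rational parameter in $(0,1)$. Every prior has an atom $\theta_1$, whose posterior mass tends to $1$ under $\theta_1$ by Doob's theorem. By contiguity, the same holds under rational $\theta_n$ with $M<\sqrt n|\theta_n-\theta_1|<M+1$. So no fixed prior concentrates uniformly at rate $n^{-1/2}$.

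### 3.3. Examples

1. *Arbitrary models.* Take $\psi(\theta)=\theta$. Every set of p.m.f. carries a prior that is consistent in variation distance at all of its points. The set need not be closed, convex or even measurable.

2. *Entropies.* The Shannon entropy and the Rényi entropies are lower semicontinuous maps into $[0,\infty]$. On any $\Theta$, a single prior is thus everywhere consistent for the Shannon entropy and for all Rényi entropies of non-negative rational order, whether finite or infinite. No common rate is available here, since entropy estimation can be arbitrarily slow (Antos and Kontoyiannis, 2001).

3. *Model choice.* Let $\Theta$ be the disjoint union of two hypotheses. Some prior gives posterior odds that are consistent at every point if and only if both hypotheses are countable unions of closed subsets of $\Theta$. On the whole simplex this fails for the hypothesis of finite entropy. Indeed, this hypothesis and its complement are both dense, so Baire's theorem applies.

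4. *Fisher balls.* Merge the symbols larger than $k_n$ into a cell labeled $0$, and let $V_n^2(\theta)=n\sum_{i=0}^{k_n}(\hat\theta_n(i)-\theta(i))^2/\theta(i)$. Then $\mathbb E_\theta V_n^2(\theta)\le k_n$. Suppose that $k_n=o(M_n)$ and $M_n\le n\min_{i\le k_n}\theta_0(i)$. If $V_n^2(\theta_0)$ and $V_n^2(\theta)$ are at most $M_n$, then $\hat\theta_n(i)\le2\theta_0(i)$ and $\theta(i)\le4\theta_0(i)$ for $i\le k_n$, so that
$$n\sum_{i=0}^{k_n}\frac{(\theta(i)-\theta_0(i))^2}{\theta_0(i)}\le9M_n.$$
Corollary 3.5 with $\ell=V_n^2$ gives priors whose posteriors concentrate on this ball, in any submodel. Lemma 3.6 of Boucheron and Gassiat (2009) treats smooth priors on the full truncated simplex and requires $k_n\log n=o(M_n)$.

5. *Large alphabets.* On $k$ symbols, for $n\gtrsim k/\log k$, the minimax root mean squared error for the Shannon entropy has order $k/(n\log k)+(\log k)/\sqrt n$ (Jiao et al., 2015; Wu and Yang, 2016). By Corollary 3.5, some posterior distribution of the entropy concentrates uniformly at this rate.

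### 3.4. Comparison with earlier work

The link between (i) and (ii) belongs to the classical theory of consistent estimation; see Le Cam and Schwartz (1960) and, for tests, Dembo and Peres (1994). The new implication is (ii) $\Rightarrow$ (iii), together with the density statement. We know of no earlier proof of it, even for finite alphabets. A deterministic counterpart is the theorem of Darji and Evans (1995), which recovers a Baire class one function from its values along a suitable sequence of points.

Schwartz's theorem and its extensions, such as the remote contiguity approach of Kleijn (2021), certify a given prior. They combine tests with a lower bound on the marginal likelihood. Our results are complementary: the lower bound may be dropped altogether when the prior can be chosen.

Ghosal et al. (2000) build rate-optimal priors on finite nets, for the Hellinger distance and under entropy conditions. Hoffmann et al. (2015) study other losses. They identify limits of the usual testing approach, and construct adaptive priors for the supremum norm and under further general conditions. Corollary 3.5 assumes no relation between the loss and the statistical geometry of the model.

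Maximizing a Bayes risk goes back to Wald (1950). Ryabko (2010) shows that whenever a class of processes can be predicted, a discrete Bayes mixture predicts it; that result concerns predictions rather than the posterior. Müller and Norets (2016) and Duanmu et al. (2023) use fixed-point arguments, on finite or compact parameter spaces, to obtain priors whose credible sets have frequentist coverage. Lemma 2.3 is an elementary relative of the principles of Ekeland (1974) and Stegall (1978). The blocking device in Corollary 3.6(b) is that of Nemirovski and Yudin (1983).

## 4. Proof of the consistency theorem

### 4.1. Reduction to Proposition 3.2

*(iii) $\Rightarrow$ (i).* Let $T_n$ be the center of a ball that has posterior probability larger than $1/2$ for $\psi(\theta)$, and whose radius is within $1/n$ of the infimum over such balls. Two such balls must meet. Hence, almost surely, $d(T_n,\psi(\theta_0))\le2\epsilon+1/n$ for each $\epsilon>0$ and all large $n$.

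*(i) $\Rightarrow$ (ii).* Let $U$ be open, and let $\varphi(z)=\min(1,d(z,U^c))$. The functions $\theta\mapsto\mathbb E_\theta\varphi(T_n)$ are continuous and converge pointwise to $\varphi\circ\psi$. Therefore

$$\psi^{-1}(U)=\bigcup_{l,N}\ \bigcap_{n\ge N}\{\theta:\mathbb E_\theta\varphi(T_n)\ge1/l\}$$

is a countable union of closed sets.

*(ii) $\Rightarrow$ (iii), and density.* Take a countable base of the target space, and write the inverse image of each of its members as a countable union of closed sets. Enumerate all these closed sets as $F_1,F_2,\dots$. Apply Proposition 3.2 to the lower semicontinuous function

$$h(\theta)=\sum_{l\ge1}2^{-l}\mathbf 1_{\theta\notin F_l}.$$

Given $\theta_0$ and $\epsilon$, some $F_l$ contains $\theta_0$ and is mapped into the $\epsilon$-ball around $\psi(\theta_0)$. The sum defining $h$ remains lower semicontinuous when its $l$-th term is removed. Hence every $\theta\notin F_l$ close enough to $\theta_0$ satisfies $h(\theta)>h(\theta_0)+2^{-l-1}$. The posterior probability of $F_l$ thus tends to $1$ almost surely. A point mass $W_0$ gives (iii), and an arbitrary $W_0$ gives the density statement. □

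### 4.2. Tasks and atoms

We now prove Proposition 3.2. By Lusin's theorem, there is a closed set $K\subseteq\Theta$ such that $W_0(K)\ge1-\eta/2$ and the restriction of $h$ to $K$ is continuous. Let $\nu$ be the restriction of $W_0$ to $K$.

A *task* is a pair $\tau=(k,n)$ with $k\ge1$ and $n\ge N_k$, where the increasing integers $N_k\ge k$ are chosen below. In particular, at most $n$ tasks have second coordinate $n$. Throughout, $\tau=(k,n)$ and $\sigma=(j,m)$ denote tasks. The price and the weight of $\tau$ are

$$\pi_\tau=\exp\big(n^{40^{-k}}\big),\qquad w_\tau=n^2\pi_\tau.$$

We say that $\sigma$ is *premature* for $\tau$ if $\log m>n^{1/5}$, or if $j<k$ and $m^{20}>n$. The total weight of the tasks for which $\sigma$ is premature is at most

$$(\log m)^{20}\exp\big((\log m)^{1/8}\big)+m^{80}\exp\big(m^{40^{-j}/2}\big).$$

For fixed $j$, this is $o(\pi_\sigma/m)$ as $m\to\infty$. We may thus choose the $N_k$ so that $N_1\ge2/\eta$, $N_1$ exceeds the constant $n_0$ of Lemma 4.3 below, and

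$$\sum_\tau w_\tau e^{-\sqrt n}\le\frac14,\tag{4.1}$$

$$\pi_\sigma\ge m,\qquad\sum_{\tau:\ \sigma\text{ premature for }\tau}w_\tau\le\frac{\pi_\sigma}m\qquad\text{for all }\sigma.\tag{4.2}$$

The points *eligible* for $\sigma=(j,m)$ form the set

$$\Theta_\sigma=\Big\{\theta\in\Theta:\ h(\theta')\ge h(\theta)-\tfrac1j\ \text{ for all }\theta'\in\Theta\text{ with }\|\theta'-\theta\|<\tfrac1{\log m}\Big\}.$$

Lower semicontinuity has two consequences. First, for fixed $\theta$ and $j$, we have $\theta\in\Theta_{j,m}$ for all large $m$. Second, $\Theta_\sigma$ is closed in $\Theta$. Indeed, let $\theta_i\in\Theta_\sigma$ tend to $\theta\in\Theta$, and let $\|\theta'-\theta\|<1/\log m$. Then $h(\theta')\ge\liminf h(\theta_i)-1/j\ge h(\theta)-1/j$.

An *atom* is a pair $(\theta,\sigma)$ with $\theta\in\Theta_\sigma$. An *allocation* is a non-negative function $\mu$ on the atoms such that

$$\|\mu\|_*=\sum_{(\theta,\sigma)}\pi_\sigma\,\mu(\theta,\sigma)<\infty.$$

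Two functions measure how badly a sample $x\in\mathbb N_*^n$ represents $\theta$. The first is

$$f_n(\theta,x)=\min\big(1,(n^{1/4}\|\hat\theta_n(x)-\theta\|-2)_+\big).$$

By (2.1), $\mathbb E_\theta f_n(\theta,X_{1:n})\le e^{-\sqrt n}$. For the second, let $s:\mathbb N_*^m\to[0,1]$, and let $\bar s(x)$ be the average of $s$ over the first $q=\lfloor n/m\rfloor$ disjoint blocks of length $m$ in $x$. Put

$$Z_n(\theta,s,x)=\exp\big\{qm^{-3}\big(\theta^ms-\bar s(x)-m^{-3}\big)\big\}.$$

The following bounds are proved in Appendix B.

**Lemma 4.3.** *There is a universal $n_0$ such that the following holds. If $m\ge2$ and $n\ge\max(n_0,m^{20})$, then for all $\theta$ and all $s,s':\mathbb N_*^m\to[0,1]$,*

*(a) $\mathbb E_\theta Z_n(\theta,s,X_{1:n})\le e^{-\sqrt n}$;*

*(b) $\mathbb E_\theta|Z_n(\theta,s',X_{1:n})-Z_n(\theta,s,X_{1:n})|\le e^{-\sqrt n}\,\theta^m|s'-s|$;*

*(c) $\mathbb P_\theta\{\bar s(X_{1:n})>\theta^ms+m^{-3}\}\le e^{-\sqrt n}$.*

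### 4.3. The potential

Fix a strictly positive p.m.f. $\gamma$ over $\mathbb N_*$. Given an allocation $\mu$, define the following functions of $x\in\mathbb N_*^n$, for each task $\tau=(k,n)$:

$$\begin{aligned}
e_\tau(\theta,\sigma,x)&=f_n(\theta,x)+\mathbf 1_{\sigma\text{ premature for }\tau}+\mathbf 1_{m^{20}\le n}\,Z_n(\theta,\beta_\sigma^2,x),\\
a_\tau(x)&=\sum_\theta\mu(\theta,\tau)\,\theta^n(x),\\
b_\tau(x)&=e^{-\sqrt n}\gamma^n(x)+\int\theta^n(x)f_n(\theta,x)\,\nu(\mathrm d\theta)+\sum_{(\theta,\sigma)}\mu(\theta,\sigma)\,\theta^n(x)\,e_\tau(\theta,\sigma,x),\\
\beta_\tau(x)&=\frac{b_\tau(x)}{a_\tau(x)+b_\tau(x)}.
\end{aligned}$$

The definition is by induction on $n$, since $e_\tau$ involves $\beta_\sigma$ only when $m<n$. For fixed $\tau$, the function $e_\tau$ is bounded, and it is continuous in $\theta$. Note also that $b_\tau>0$.

By (4.1), (4.2) and Lemma 4.3(a), every atom satisfies

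$$\sum_\tau w_\tau\,\mathbb E_\theta e_\tau(\theta,\sigma,X_{1:n})\le\frac12+\frac{\pi_\sigma}m\le\frac{2\pi_\sigma}m.\tag{4.4}$$

The potential of the allocation is

$$\Phi(\mu)=\sum_\tau w_\tau\sum_x g\big(a_\tau(x),b_\tau(x)\big).$$

As $g(a,b)\le b$ and $m\ge2$,

$$0\le\Phi(\mu)\le\sum_\tau w_\tau|b_\tau|_1\le\frac12+\|\mu\|_*.\tag{4.5}$$

The next lemma controls the feedback through the statistics $\beta_\sigma^2$. Let $\mu$ and $\mu'$ be two allocations, and mark with primes the objects built from $\mu'$. Put

$$u_\tau=\Big|\sum_{(\theta,\sigma)}(\mu'-\mu)(\theta,\sigma)\,\theta^n(\cdot)\,e_\tau(\theta,\sigma,\cdot)\Big|_1,\qquad v_\tau=|a'_\tau-a_\tau|_1,\qquad d_\tau=|b'_\tau-b_\tau|_1.$$

Thus $u_\tau$ measures the change in $b_\tau$ when the statistics are frozen at $\mu$.

**Lemma 4.6.** (STABILITY) *We have*

$$\sum_\tau w_\tau d_\tau\le2\sum_\tau w_\tau u_\tau+\sum_\tau v_\tau.$$

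*Moreover, $\Phi$ is continuous for $\|\cdot\|_*$.*

*Proof.* The identity $b'a-ba'=a(b'-b)-b(a'-a)$ gives

$$(a'+b')\,|\beta'-\beta|\le|a'-a|+|b'-b|.$$

Hence $\sum_ya'_\sigma(y)\,|\beta'_\sigma(y)^2-\beta_\sigma(y)^2|\le2(v_\sigma+d_\sigma)$. Now write

$$b'_\tau-b_\tau=\sum(\mu'-\mu)\,\theta^ne_\tau+\sum\mu'\,\theta^n(e'_\tau-e_\tau).$$

Applying Lemma 4.3(b) to the second sum yields

$$d_\tau\le u_\tau+2e^{-\sqrt n}\sum_\sigma(v_\sigma+d_\sigma).$$

Multiply by $w_\tau$, sum over $\tau$ and use (4.1). This gives

$$\sum w_\tau d_\tau\le\sum w_\tau u_\tau+\tfrac12\sum v_\sigma+\tfrac12\sum d_\sigma.$$

The left side is finite by (4.5), and $w_\sigma\ge1$. The stated inequality follows.

By (4.4), $\sum w_\tau u_\tau\le\|\mu'-\mu\|_*$, and clearly $\sum v_\tau\le\|\mu'-\mu\|_*$. The properties of $g$ give

$$|\Phi(\mu')-\Phi(\mu)|\le\sum_\tau w_\tau d_\tau+\sum_\tau w_\tau\min(v_\tau,|b_\tau|_1).\tag{4.7}$$

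As $\mu'\to\mu$, the first sum tends to $0$ by the inequality just proved. The second does so by dominated convergence. □

### 4.4. Optimality conditions

Apply Lemma 2.3 in the coordinates $z(\theta,\sigma)=\pi_\sigma\mu(\theta,\sigma)$ to

$$\Psi(\mu)=\Phi(\mu)-\sum_{(\theta,\sigma)}\pi_\sigma\,(3+h(\theta))\,\mu(\theta,\sigma).$$

This function is continuous, and it is at most $1/2-2\|\mu\|_*$ by (4.5). We obtain a function $\xi$ on the atoms, with values in $[0,1]$ and with finite level sets $\{\xi\ge\epsilon\}$, and an allocation $\mu$ that maximizes

$$\Phi(\mu)-\sum_{(\theta,\sigma)}\pi_\sigma\big(3+h(\theta)-\xi(\theta,\sigma)\big)\,\mu(\theta,\sigma).$$

From now on $\mu$ is this maximizer. Comparison with the null allocation gives $\|\mu\|_*\le1/2$. The total mass of $\mu$ is therefore at most $1/(2N_1)\le\eta/2$.

**Lemma 4.8.** (FIRST-ORDER CONDITIONS) *For every atom $(\theta,\sigma)$,*

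$$m^2\,\theta^m\beta_\sigma^2\le3+h(\theta)+5/m.\tag{4.9}$$

*If $\mu(\theta,\sigma)>0$, then also*

$$m^2\,\theta^m\beta_\sigma^2\ge3+h(\theta)-\xi(\theta,\sigma)-5/m.\tag{4.10}$$

*Proof.* Let $\mu'$ be obtained by adding $t$ to $\mu(\theta,\sigma)$. Then $v_\sigma=|t|$, the other $v_\tau$ vanish, and $\sum w_\tau u_\tau\le2|t|\pi_\sigma/m$ by (4.4). Lemma 4.6 and (4.2) give $\sum w_\tau d_\tau\le5|t|\pi_\sigma/m$. Since $g$ is $1$-Lipschitz in $b$,

$$\Big|\Phi(\mu')-\Phi(\mu)-w_\sigma\sum_y\big[g(a_\sigma+t\theta^m,b_\sigma)-g(a_\sigma,b_\sigma)\big](y)\Big|\le\frac{5|t|\pi_\sigma}m.$$

By (2.2) and dominated convergence, the sum over $y$ equals $t\,\theta^m\beta_\sigma^2+o(t)$. Recall that $w_\sigma=m^2\pi_\sigma$ and $\xi\ge0$. Optimality of $\mu$ gives (4.9) as $t\downarrow0$. When $\mu(\theta,\sigma)>0$, negative values of $t$ are allowed, and $t\uparrow0$ gives (4.10). □

The error $5/m$ does not vanish for a fixed task. Fixed tasks are handled by an exchange argument, which uses the exact optimality of $\mu$.

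**Lemma 4.11.** (EXCHANGE) *Fix a task $\sigma$, a point $\theta_0\in\Theta$ and $\epsilon>0$. Every $\theta$ close enough to $\theta_0$ with $\mu(\theta,\sigma)>0$ satisfies $h(\theta)\le h(\theta_0)+\epsilon$.*

*Proof.* If $\theta_0\notin\Theta_\sigma$, no such $\theta$ lies near $\theta_0$, because $\Theta_\sigma$ is closed.

Suppose that $\theta_0\in\Theta_\sigma$, and let $\theta\ne\theta_0$ satisfy $t=\mu(\theta,\sigma)>0$. Let $\mu'$ be obtained by moving the mass $t$ from $(\theta,\sigma)$ to $(\theta_0,\sigma)$. Only $v_\sigma$ is non-zero among the $v_\tau$, and

$$\frac{v_\sigma}t=|\theta^m-\theta_0^m|_1,\qquad\frac{u_\tau}t=\big|\theta^ne_\tau(\theta,\sigma,\cdot)-\theta_0^ne_\tau(\theta_0,\sigma,\cdot)\big|_1.$$

For each $\tau$, these quantities tend to $0$ as $\theta\to\theta_0$. This follows from Scheffé's lemma and from the boundedness and continuity of $e_\tau$. Moreover,

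$$u_\tau/t\le4e^{-\sqrt n}+2\cdot\mathbf 1_{\sigma\text{ premature for }\tau},$$

and the right side is summable against $w_\tau$. By dominated convergence, Lemma 4.6 and (4.7),

$$|\Phi(\mu')-\Phi(\mu)|/t\to0\qquad\text{as }\theta\to\theta_0.$$

Optimality of $\mu$ now gives $h(\theta)\le h(\theta_0)+\xi(\theta,\sigma)+o(1)$. Only finitely many atoms have $\xi\ge\epsilon/2$. A small enough neighborhood of $\theta_0$ contains none of the corresponding points, except possibly $\theta_0$ itself. □

### 4.5. Proof of Proposition 3.2

Let $W$ be the probability measure proportional to

$$\nu+\sum_{(\theta,\sigma)}\mu(\theta,\sigma)\,\delta_\theta.$$

It is discrete if $W_0$ is. Both $W$ and $W_0$ dominate $\nu/(1+\eta/2)$, whose mass is at least $1-\eta$. Their variation distance is thus at most $\eta$.

We may view the posterior as the image of a probability on the disjoint union of $K$ and the set of atoms. Fix $\theta_0\in\Theta$ and $k\ge1$, and let $\tau=(k,n)$ with $n\to\infty$.

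For large $n$, $\theta_0\in\Theta_\tau$. By (4.9), $\sum_n\mathbb E_{\theta_0}\beta_\tau(X_{1:n})^2<\infty$, so that $\beta_\tau(X_{1:n})\to0$ almost surely. The unnormalized marginal of the sample is at least $a_\tau(X_{1:n})$, which is positive as soon as $\beta_\tau(X_{1:n})<1$. The posterior is therefore almost surely defined for all large $n$, and hence for all $n$.

Call an atom *rejected* if $e_\tau(\theta,\sigma,X_{1:n})\ge1$. Call a point of $K$ rejected if $f_n(\theta,X_{1:n})=1$. By the definition of $b_\tau$, the posterior probability of the rejected elements is at most

$$\frac{b_\tau(X_{1:n})}{a_\tau(X_{1:n})}=\frac{\beta_\tau(X_{1:n})}{1-\beta_\tau(X_{1:n})},$$

which tends to $0$ almost surely.

At most $n^2$ tasks $\sigma$ satisfy $m^{20}\le n$. By (2.1), Lemma 4.3(c) and the Borel-Cantelli lemma, almost surely for all large $n$,

$$\|\hat\theta_n-\theta_0\|\le2n^{-1/4},\qquad\overline{\beta_\sigma^2}(X_{1:n})\le\theta_0^m\beta_\sigma^2+m^{-3}\quad\text{whenever }m^{20}\le n.\tag{4.12}$$

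Assume (4.12). An element that is not rejected has $f_n<1$, so it satisfies $\|\theta-\theta_0\|\le5n^{-1/4}$. We claim that, for $n$ beyond a deterministic threshold, it also satisfies $h(\theta)\le h(\theta_0)+2/k$.

Choose $m_0\ge12k$ such that, for all tasks $(j,m)$ with $j<k$ and $m\ge m_0$, we have $\theta_0\in\Theta_{j,m}$ and $\xi(\cdot,(j,m))\le1/k$. There are four cases. In the last three, $(\theta,\sigma)$ is an atom of positive mass that is not rejected, so $\sigma$ is not premature for $\tau$.

1. *Points of $K$.* The claim holds because $K$ is closed and $h$ is continuous on $K$.

2. *Atoms with $j\ge k$.* For large $n$, $\|\theta-\theta_0\|<n^{-1/5}\le1/\log m$. Since $\theta\in\Theta_\sigma$, we get $h(\theta)\le h(\theta_0)+1/j$.

3. *Atoms with $j<k$ and $m\ge m_0$.* Here $m^{20}\le n$ and $Z_n(\theta,\beta_\sigma^2,X_{1:n})<1$. Together with (4.12), this gives
$$\theta^m\beta_\sigma^2\le\theta_0^m\beta_\sigma^2+2m^{-3}.$$
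Apply (4.10) to $\theta$ and (4.9) to $\theta_0$. This yields
$$h(\theta)\le h(\theta_0)+\xi(\theta,\sigma)+12/m\le h(\theta_0)+2/k.$$

4. *Atoms with $j<k$ and $m<m_0$.* There are finitely many such tasks, and Lemma 4.11 applies to each of them.

The claim is proved. As $k$ is arbitrary, Proposition 3.2 follows, and so does Theorem 3.1. □

## 5. Proof of the concentration theorem

*Proof of Theorem 3.4.* Let $\kappa=c+A/3$. A dominated family contains a countable subfamily with the same null sets (Halmos and Savage, 1949). Take the union of such subfamilies over $j\in J$, and give its points positive weights $\mu_0(\theta)$ with $\sum\kappa\mu_0<\infty$. For each $j$ and $\theta_0$, the marginal density of $X^{(j)}$ under $\mu_0$ is then positive $\mathbb P_{\theta_0}$-almost surely.

For $\mu\ge0$ on $\Theta$ with $\|\mu\|_*=\sum\kappa\mu<\infty$, put

$$a_j(x)=\sum_{\theta\in C_j(x)}(\mu_0+\mu)(\theta)\,p_{j,\theta}(x),\qquad b_j(x)=\sum_{\theta\notin C_j(x)}(\mu_0+\mu)(\theta)\,p_{j,\theta}(x),$$

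$$\Phi(\mu)=\sum_jw_j\int g(a_j,b_j)\,\mathrm d\lambda_j.$$

We have

$$\Phi(\mu)\le\sum_jw_j\int b_j\,\mathrm d\lambda_j\le\|\mu_0\|_*+\|\mu\|_*.$$

With $L^1(\lambda_j)$ norms in place of $\ell^1$ norms, inequality (4.7) remains valid. Its first sum is at most $\|\mu'-\mu\|_*$, and its second sum tends to $0$ by dominated convergence as $\mu'\to\mu$. Hence $\Phi$ is continuous.

Apply Lemma 2.3 to $\Phi(\mu)-3\|\mu\|_*$ in the coordinates $\kappa\mu$. Let $\mu$ be the resulting maximizer, and let $W$ be proportional to $\mu_0+\mu$. Then $\beta_j=b_j/(a_j+b_j)$ is the posterior probability of the complement of $C_j$.

Fix $\theta_0$. As $\xi\ge0$, optimality gives

$$\Phi(\mu+t\delta_{\theta_0})-\Phi(\mu)\le3t\kappa(\theta_0)\qquad\text{for all }t>0.$$

This perturbation adds $tp_{j,\theta_0}(x)$ to $a_j(x)$ if $\theta_0\in C_j(x)$, and to $b_j(x)$ otherwise. All the increments of $g$ are non-negative. Let $Y_j=\mathbf 1_{\theta_0\notin C_j(X^{(j)})}$. Dividing by $t$ and using (2.2) and Fatou's lemma, we obtain

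$$\sum_jw_j\,\mathbb E_{\theta_0}(Y_j-\beta_j)^2\le3c(\theta_0)+A.$$

Finally, $\beta_j^2\le(Y_j-\beta_j)^2+Y_j$ and $\sum_jw_j\mathbb E_{\theta_0}Y_j=c(\theta_0)$. □

*Proof of Corollary 3.5.* Take $J=\mathbb Z$, with the same experiment for all $j$. Let $w_j=2^j$, $C_j(x)=\{\theta:\ell(x,\theta)\le2^j\}$ and $A=8\eta$. Then $c\le2\rho$.

Put $r=\rho(\theta_0)+\eta$ and choose $j$ with $Mr/2<2^j\le Mr$. Theorem 3.4 gives

$$\mathbb E_{\theta_0}\big[W(\ell(X,\theta)>Mr\mid X)^2\big]\le8r/2^j\le16/M.$$

The first assertion follows from the Cauchy-Schwarz inequality. The second follows from the triangle inequality and from $\mathbb P_{\theta_0}\{d(T,\theta_0)>Mr\}\le1/M$. □

*Proof of Corollary 3.6.* Take $J=\mathbb N_*$ and $w_n=1$. For (a), let $C_n=\{\theta:d(T_n,\theta)\le\epsilon_n\}$. By Theorem 3.4 and the Borel-Cantelli lemma, almost surely, $W(C_n\mid X_{1:n})\to1$ and $\theta_0\in C_n$ for all large $n$. The diameter of $C_n$ is at most $2\epsilon_n$.

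For (b), compute $T_{m(n)}$ on $\lceil16\log n\rceil$ disjoint blocks. Let $C_n$ be the set of $\theta$ lying within $\epsilon_{m(n)}$ of more than half of these estimates. For the finitely many $n$ at which this is undefined, let $C_n=\Theta$. By Hoeffding's inequality, for each $\theta$, $\mathbb P_\theta\{\theta\notin C_n\}\le n^{-2}$ for all large $n$. Any two points of $C_n$ are close to a common block estimate, so its diameter is at most $2\epsilon_{m(n)}$. Conclude as in (a). □

## Appendix A: A variational principle

*Proof of Lemma 2.3.* Write $\Psi_\xi(z)=\Psi(z)+\sum_i\xi_iz_i$. Start with $\xi^1\equiv1$ and $D_0=\emptyset$.

Given $\xi^s$, let $V_s=\sup\Psi_{\xi^s}$, which is finite. By continuity, there is a finitely supported $z^s$ with $\Psi_{\xi^s}(z^s)\ge V_s-4^{-s}$. Let $D_s$ be the union of $D_{s-1}$ and the support of $z^s$. Set $\xi^{s+1}=\xi^s$ on $D_s$, and $\xi^{s+1}=2^{-s}$ elsewhere.

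The functions $\xi^s$ decrease to a limit $\xi$. On $D_s$ we have $\xi=\xi^s$. Outside $D_s$ we have $\xi\le2^{-s}$ and $\xi^s-\xi\ge2^{-s}$. In particular, the sets $\{\xi\ge\epsilon\}$ are finite.

Let $V=\sup\Psi_\xi$. Since $z^s$ is supported by $D_s$,

$$V_s-4^{-s}\le\Psi_\xi(z^s)\le V\le V_s.$$

So $(z^s)$ is a maximizing sequence for $\Psi_\xi$. It is bounded because $\Psi_\xi(z)\le C-|z|_1$. For $t\ge s$,

$$2^{-s}\sum_{i\notin D_s}z^t_i\le\Psi_{\xi^s}(z^t)-\Psi_\xi(z^t)\le V_s-V+4^{-t}\le2\cdot4^{-s}.$$

The sets $D_s$ are finite, so the sequence is relatively compact in $\ell^1$. Any limit point is a maximizer. □

## Appendix B: Bounds for block statistics

*Proof of Lemma 4.3.* Let $B_1,\dots,B_q$ be the blocks, and put $Y_i=\exp\{m^{-3}(\theta^ms-s(B_i))\}$. Then

$$Z_n=e^{-qm^{-6}}\prod_{i\le q}Y_i.$$

The $Y_i$ are independent and bounded by $2$. By Jensen's inequality and Hoeffding's lemma, $1\le\mathbb E_\theta Y_i\le e^{m^{-6}/8}$. Hence

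$$\mathbb E_\theta Z_n\le\delta:=\exp\big(-\tfrac78qm^{-6}\big).$$

Since $qm^{-6}\ge n/(2m^7)\ge n^{13/20}/2$, we have $3n\delta\le e^{-\sqrt n}$ for $n\ge n_0$, with $n_0$ universal. This proves (a). Hoeffding's inequality bounds the probability in (c) by $e^{-2qm^{-6}}\le\delta$.

For (b), let $\Delta=s'-s$ and $Z(t)=Z_n(\theta,s+t\Delta,X_{1:n})$ for $t\in[0,1]$. Then

$$|Z'(t)|\le m^{-3}Z(t)\sum_{i\le q}\big(\theta^m|\Delta|+|\Delta(B_i)|\big).$$

Bounding the $i$-th factor of $Z(t)$ by $2$ and using independence gives

$$\mathbb E_\theta\big[Z(t)|\Delta(B_i)|\big]\le2\delta\,\theta^m|\Delta|.$$

Therefore $\mathbb E_\theta|Z'(t)|\le3n\delta\,\theta^m|\Delta|$. Integrating over $t$ proves (b). □
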